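\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}

\title{Spinning particles with anomalous magnetic moment\\ and no electric dipole from 6-dimensional gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Papapetrou equations in a Kaluza-Klein background whose extra-space is a small torus of revolution. In five dimensions these equations reduce to the Dixon-Souriau ones, but with gyromagnetic ratio $g=1$ and with an electric dipole. We prove that one more dimension removes both restrictions. For any Souriau model of an elementary particle, with an arbitrary mass function and $g\neq0,1$, we construct by a quadrature a torus of size $\ep$ on which free 6-dimensional motion reproduces the full non-linear model up to $O(\ep)$. The result holds for an open set of initial data, on any finite proper time interval and in arbitrary smooth fields, provided two scalar spin-field couplings stay below a fixed bound. In particular, $g=2$ and a vanishing electric dipole follow from the Levi-Civita connection alone.
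\end{abstract}

\section{Kaluza-Klein geometry and the dipole moments of a particle}

A geometrical theory of electro-magnetism should account for the dipole moments of matter as well as for its charge. In the Kaluza-Klein scheme the Lorentz force follows from geodesic motion, so the next test is the motion of a spinning body. The target is well known: an elementary particle has a magnetic moment along its spin, with $g$ close to 2 for charged leptons, and no detected electric dipole.

This test was carried out in five dimensions by Cianfrani and Montani \cite{CM}, with details given by Cianfrani, Milillo and Montani \cite{CMM}. They showed that the Papapetrou equations \cite{Ma,Pa} split into the Dixon-Souriau equations \cite{Di,So}, and that the extra components of the spin tensor act as an electric dipole. The particle obtained in this way misses the target in two respects. It has $g=1$, as is known for massive Kaluza-Klein modes \cite{Ho}. Moreover its electric dipole, the classical relative of the one found by Thirring for spinors \cite{Th}, is a dynamical variable. As we recall in section \ref{s:red}, an electric field generates this dipole even if it vanishes initially, whatever the radius of the circle.

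Pauli-like couplings also appear in the reduction of the Dirac equation on more general extra-spaces \cite{CN,Ba2}, while geodesics on such spaces are studied in \cite{Ba1}. On the 4-dimensional side, Duval \cite{Du} stressed that the anomalous moment enters classical models by hand, and he mentioned a Kaluza-Klein treatment as a possible source of insight. We know of no earlier derivation, from free torsionless motion in higher dimensions, of the closed equations for a particle with a prescribed anomalous moment and no electric dipole.

We give such a derivation here. It uses two effects of a spin component tangent to a \emph{curved} extra-space. This component contributes to the charge, so that the charge is no longer tied to the orbital motion which produces the magnetic moment. It also keeps the particle on a non-geodesic circle. Along such a circle the would-be electric dipole rotates rapidly, and the external field cannot build it up.

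\section{Papapetrou and Souriau formulations}

We use the signature $(-,+,\dots,+)$ and set the speed of light to one. Greek indices are 4-dimensional and capital ones are 6-dimensional. Tensors with two indices act as matrices, e.g.\ $(SFu)^\mu=S^{\mu\nu}F_{\nu\rho}u^\rho$, and $(p\wedge u)^{\mu\nu}=p^\mu u^\nu-p^\nu u^\mu$.

For a body with velocity $\hat u^A$, momentum $P^A$ and spin $\Sigma^{AB}$, the Papapetrou equations with the Tulczyjew condition \cite{Tu} are
\begin{equation}\label{pap}
\frac{DP_A}{d\tau}=\cF_A\equiv-\frac12\hat R_{ABCD}\hat u^B\Sigma^{CD},\qquad
\frac{D\Sigma}{d\tau}=P\wedge\hat u,\qquad \Sigma P=0 .
\end{equation}
They conserve $m^2=-P_AP^A$ and the two invariants $C_1=\frac12\Sigma_{AB}\Sigma^{AB}$ and $C_2=|\frac12\Sigma\wedge\Sigma|^2$. If $\Sigma$ consists of spins $S_1,S_2$ in two orthogonal planes, then $C_1=S_1^2+S_2^2$ and $C_2=S_1^2S_2^2$. With the parameter fixed by $\hat u^AP_A=-m^2$, the derivative of $\Sigma P=0$ is
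\begin{equation}\label{vel}
m^2\hat u+\Sigma\cF=m^2P .
\end{equation}
This is a linear system for $\hat u$. Wherever it is non-singular, it turns (\ref{pap}) into an ordinary differential equation which preserves $\Sigma P=0$.

In four dimensions, a body with charge $q$ and electro-magnetic moment $M^{\mu\nu}$ obeys the Dixon-Souriau equations
\begin{equation}\label{ds}
\left\{
\begin{aligned}
\frac{Dp^\mu}{d\tau}&=-\frac12R^\mu{}_{\nu\rho\sigma}u^\nu S^{\rho\sigma}+qF^\mu{}_\nu u^\nu+\frac12M^{\rho\sigma}\nabla^\mu F_{\rho\sigma},\\
\frac{DS^{\mu\nu}}{d\tau}&=p^\mu u^\nu-p^\nu u^\mu+F^\mu{}_\rho M^{\rho\nu}-F^\nu{}_\rho M^{\rho\mu},\qquad \frac{dq}{d\tau}=0 .
\end{aligned}\right.
\end{equation}
They do not determine the motion until $M^{\mu\nu}$ and a centre of mass condition are given. Let us introduce the two couplings
\[
\alpha=\tfrac12F_{\mu\nu}S^{\mu\nu},\qquad \beta=\tfrac14R_{\mu\nu\rho\sigma}S^{\mu\nu}S^{\rho\sigma}.
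\]
The Souriau model of an elementary particle \cite{So,Du} is specified by a positive mass function $\cM(\alpha)$, through
\begin{equation}\label{sou}
p=\cM(\alpha)U,\qquad SU=0,\qquad M^{\mu\nu}=\kappa(\alpha)S^{\mu\nu},\qquad \kappa=-\frac{d\cM}{d\alpha},
\end{equation}
where $U$ is a future unit vector and the parameter is fixed by $U\cdot u=-1$. There is no electric dipole, since $M^{\mu\nu}U_\nu=0$, and $S_0^2=\frac12S_{\mu\nu}S^{\mu\nu}$ is constant. The gyromagnetic ratio is $g=2\kappa(0)\cM_0/q$, with $\cM_0=\cM(0)$. In weak uniform fields one recovers the Bargmann-Michel-Telegdi equations \cite{BMT,Du}.

If $SU=0$, then $S$ has rank two, and we call its image the spin plane. For every antisymmetric $\Lambda$ we have
\begin{equation}\label{id}
S\Lambda S=-\tfrac12(S^{\mu\nu}\Lambda_{\mu\nu})\,S .
\end{equation}
Thus $S\Lambda$ takes values in the spin plane and acts on that plane as a number. The derivative of $Sp=0$ gives $\cM^2u+S\,Dp/d\tau=\cM p+\kappa SFp$. By (\ref{id}), this relation determines $u$ whenever
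\begin{equation}\label{reg}
\cM^2+\beta-q\alpha\neq0 .
\end{equation}
In this region the solutions of (\ref{ds}), (\ref{sou}) are uniquely fixed by their initial data.

We want to obtain the whole system (\ref{ds}), (\ref{sou}) from (\ref{pap}). We use the Kaluza-Klein metric
\begin{equation}\label{met}
d\hat s^2=a^2g_{\mu\nu}dx^\mu dx^\nu+\ep^2d\rho^2+r(\rho)^2\left(\ep\,d\varphi+A_\mu dx^\mu\right)^2,\qquad a=e^{\ep c\psi(\rho)},
\end{equation}
where $F=dA$, $c$ is a constant, $\varphi$ is an angle, and $r>0$ and $\psi$ are smooth functions with a common period. The extra-space is a torus of revolution with diameter $O(\ep)$. The warp factor $a=1+O(\ep)$ drops out of the limit equations and only serves to remove a resonance.

\begin{theorem}
Let $S_0>0$, a real $q$ and a smooth positive function $\cM$ be given, with
\begin{equation}\label{hyp}
\kappa(0)\neq0,\qquad q\neq2\kappa(0)\cM_0 .
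\end{equation}
There are constants $m,c,\delta>0$ and functions $r,\psi$, depending only on $\cM,q,S_0$, with the following property.

Take any smooth fields $g_{\mu\nu},A_\mu$ and any solution of (\ref{ds}), (\ref{sou}) on an interval $[0,\tau_1]$, with spin $S_0$, along which $|\alpha|,|\beta|<\delta$. Then there is $C$ such that, for all small $\ep$, the system (\ref{pap}) in the metric (\ref{met}) has solutions which, after a change of parameter, are defined on $[0,\tau_1]$ and satisfy there:
\begin{itemize}
\item[(i)] their 4-dimensional variables $x^\mu,u^\mu,p^\mu,S^{\mu\nu},M^{\mu\nu}$, defined in section \ref{s:red}, differ from those of the given solution by at most $C\ep$;
\item[(ii)] all orthonormal components of $\Sigma^{AB}$ other than $S^{\mu\nu}$ are bounded by $C\ep$.
\end{itemize}
The initial data of such solutions contain a non-empty open subset of the states with $\Sigma P=0$, mass $m$, charge $q$, $C_1=S_0^2+\ep^2m^2$ and $C_2=\ep^2m^2S_0^2$.
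\end{theorem}

For $q\neq0$, condition (\ref{hyp}) says $g\neq0,1$. Neutral particles with a magnetic moment are also covered. The bound $\delta$ does not depend on $\ep$, and no expansion in the spin or in the fields is made. The proof occupies the next four sections.

\section{Dimensional reduction on a surface of revolution}\label{s:red}

The motion will take place in an interval $I$ of values of $\rho$ on which we set $\psi=\rho$. We work there, and a prime denotes $d/d\rho$. Put $z=\ep\rho$ and $\eta=\ep\,d\varphi+A$. Let $e^\mu$ be an orthonormal coframe for $g_{\mu\nu}$, with connection forms $\varpi^\mu{}_\nu$. For the coframe $E^\mu=ae^\mu$, $E^5=r\eta$, $E^6=dz$, the equation $dE^A+\omega^A{}_B\wedge E^B=0$ gives
\begin{equation}\label{con}
\omega^\mu{}_\nu=\varpi^\mu{}_\nu-\frac{r^2}{2a^2}F^\mu{}_\nu\,\eta,\qquad
\omega^5{}_\mu=\frac{r}{2a}F_{\mu\nu}e^\nu,\qquad
\omega^\mu{}_6=ca\,e^\mu,\qquad
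\omega^5{}_6=\frac{r'}{\ep}\,\eta .
\end{equation}
We write the frame components of the velocity and of the spin as
\[
\hat u^A=(au^\mu,u^5,u^6),\qquad \Sigma^{\mu\nu}=S^{\mu\nu},\qquad \Sigma^{\mu5}=T^\mu,\qquad\Sigma^{\mu6}=N^\mu,\qquad\Sigma^{65}=s,
\]
and we set $\Omega=u^5/r$. In 4-dimensional formulas, $P$ stands for $P^\mu$ and $D$ for the derivative defined by $\varpi$. The reduced momentum, charge and moment are
\begin{equation}\label{def}
\begin{gathered}
p=a(P-cN)-\frac{r}{2a}FT,\qquad q=rP^5+\frac{r'}{\ep}s+\frac{r^2}{2a^2}\alpha,\\
M^{\mu\nu}=\frac{r^2\Omega}{2a^2}S^{\mu\nu}+\frac{r}{2a}(T\wedge u)^{\mu\nu}.
\end{gathered}
\end{equation}
Let us insert (\ref{con}) in the spin equation of (\ref{pap}). Its $\mu\nu$ components are
\[
\frac{DS}{d\tau}=a(P-cN)\wedge u+\frac{r^2\Omega}{2a^2}(FS-SF)-\frac{r}{2a}(Fu)\wedge T ,
\]
which is the spin equation in (\ref{ds}) for the quantities (\ref{def}). Its $\mu6$ and $\mu5$ components are
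\begin{align}
\frac{DN}{d\tau}&=\frac{r'\Omega}{\ep}T+ca\,Su+u^6P-aP^6u+\frac{r^2\Omega}{2a^2}FN-\frac{rs}{2a}Fu,\label{N}\\
\frac{DT}{d\tau}&=-\frac{r'\Omega}{\ep}N-\frac{r}{2a}SFu+u^5P-aP^5u+\frac{r^2\Omega}{2a^2}FT-ca\,s\,u .\label{T}
\end{align}

For the momentum equation we use the 1-form $\theta=P_AE^A-\frac12\Sigma_{AB}\omega^{AB}$, familiar from the canonical formulation \cite{Ku}. By the structure equations, for every vector $V$,
\begin{multline}\label{car}
\dot P_AE^A(V)-\tfrac12\dot\Sigma_{AB}\omega^{AB}(V)+d\theta(\hat u,V)\\
=\Big(\frac{DP_A}{d\tau}-\cF_A\Big)V^A-\frac12\Big(\frac{D\Sigma}{d\tau}-P\wedge\hat u\Big)_{AB}\omega^{AB}(V),
\end{multline}
where $d$ acts at fixed frame components $P_A,\Sigma_{AB}$. The right-hand side vanishes by (\ref{pap}). From (\ref{con}) and (\ref{def}) we find $\theta=p_\mu e^\mu-\frac12S_{\mu\nu}\varpi^{\mu\nu}+P^6dz+q\eta$. Hence (\ref{car}) becomes
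\begin{multline*}
\big(\dot p_\mu e^\mu-\tfrac12\dot S_{\mu\nu}\varpi^{\mu\nu}+\dot P^6dz+\dot q\,\eta\big)(V)
+\big(p_\mu de^\mu-\tfrac12S_{\mu\nu}d\varpi^{\mu\nu}+qF\big)(\hat u,V)\\
=u^\mu V(p_\mu)+\Omega\,V(q).
\end{multline*}
Here dots are total derivatives, while $V$ differentiates only the fields $a,r,r',F_{\mu\nu}$ in (\ref{def}). The choice $V=\partial_\varphi$ gives $\dot q=0$. Next we take $V$ with $\eta(V)=dz(V)=0$, in a frame where $\varpi=0$ at the given point. The right-hand side is then $\frac12M^{\rho\sigma}\nabla_VF_{\rho\sigma}$, and we obtain the first equation in (\ref{ds}). Finally, $V=\partial_z$ gives
\begin{equation}\label{P6}
\dot P^6=u^\mu\partial_zp_\mu+\Omega\,\partial_zq .
\end{equation}
Therefore \emph{the equations (\ref{ds}) hold exactly for every $\ep$}, and what is left to obtain is the closure (\ref{sou}).

The 5-dimensional reduction of \cite{CM,CMM} is the case $r=1$, $c=0$, $N=s=P^6=u^6=0$. (Those works use the Pirani condition, but the splitting above does not depend on this choice.) In that case $\ep$ disappears from the equations. For a uniform field in flat space-time the 5-dimensional curvature is $O(F^2)$, so that $\hat u^A=P^A+O(F^2)$ by (\ref{vel}). At an instant when $T=0$, (\ref{def}) gives $g=1$, and (\ref{T}) gives
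\[
\frac{DT}{d\tau}=-\frac12SFP+O(F^2).
\]
So a weak rest-frame electric field creates an electric dipole, unless it is parallel to the spin. In six dimensions this source competes with the terms in $r'\Omega/\ep$, which rotate $T$ into $N$.

\section{Shape of the extra-space and mass function}\label{s:shape}

We now construct $r(\rho)$. The idea is to assign to each value of $\alpha$ a parallel circle of the torus, on which the particle is in equilibrium with charge $q$ and 4-dimensional mass $\cM(\alpha)$. A subscript $\alpha$ denotes $d/d\alpha$.

Choose $m$ slightly smaller than $\cM_0$ and put
\[
\Pi(\alpha)=\pm\sqrt{\cM(\alpha)^2-m^2},\qquad v=\Pi(0)/\cM_0,
\]
with the sign of $\kappa(0)$. Consider the quadratic equation
\begin{equation}\label{quad}
(\cM^2+\alpha\kappa\cM)\,\zeta^2-m^2\zeta-\frac{q}{2\kappa\cM}\,\Pi^2=0 .
\end{equation}
For $\alpha=0$ and $m=\cM_0$ it has the simple root $\zeta=1$. This root continues to a smooth function $\zeta$ of $(\alpha,m^2)$. With $1/g=q/(2\kappa(0)\cM_0)$, at $\alpha=0$ we have
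\begin{equation}\label{z0}
\zeta^2-(1-v^2)\zeta=\frac{v^2}{g},\qquad \zeta=1+\Big(\frac1g-1\Big)v^2+O(v^4).
\end{equation}
By (\ref{hyp}), $\zeta\neq1$ for small $v\neq0$. We define
\begin{equation}\label{prof}
r(\alpha)=\frac{2\kappa\cM\zeta}{\Pi},\qquad k(\alpha)=\frac{r\cM}{\Pi}(\zeta-1),\qquad \rho(\alpha)=\int_0^\alpha\frac{r_\alpha}{k}\,d\alpha .
\end{equation}
Since $\Pi_\alpha=-\kappa\cM/\Pi$, and the logarithmic derivative of $\kappa\cM\zeta$ stays bounded as $v\to0$, at $\alpha=0$ we have
\begin{equation}\label{ra}
\frac{r_\alpha}{r}=\frac{\kappa\cM}{\Pi^2}\left(1+O(v^2)\right).
\end{equation}
Hence, for each small $v\neq0$, there is $\delta>0$ such that $r>0$ and $\Pi,k,r_\alpha\neq0$ for $|\alpha|\le\delta$. Then (\ref{prof}) describes parametrically a smooth function $r(\rho)$ on $I=\rho([-\delta,\delta])$, with $r'=k$. Outside $I$ we extend $r>0$ and $\psi$ in any smooth periodic way.

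This profile satisfies two identities at $\rho=\rho(\alpha)$:
\begin{equation}\label{eq}
r\Pi+r'\cM+\tfrac12r^2\alpha=q,\qquad r'\Pi+r''\cM+rr'\alpha=0 .
\end{equation}
Indeed, by (\ref{prof}) the left-hand side of the first one is $(r/\Pi)[(\cM^2+\alpha\kappa\cM)\zeta-m^2]$, which equals $q$ by (\ref{quad}). Its derivative with respect to $\alpha$ is
\[
(r'\Pi+r''\cM+rr'\alpha)\rho_\alpha+\left(r\Pi_\alpha-k\kappa+\tfrac12r^2\right)=0 .
\]
The last bracket is $(r\kappa\cM/\Pi)[-1-(\zeta-1)+\zeta]=0$, and the second identity follows.

We also fix $c=\cM_0/(2S_0)$ and write $b=cS_0=\cM_0/2$. Finitely many further smallness conditions will be put first on $v$ and then on $\delta$. None of them involves $\ep$, $g_{\mu\nu}$ or $A_\mu$.

\section{Fast and slow variables}\label{s:fast}

Let us rescale the extra components of the spin,
\[
N=\ep n,\qquad T=\ep t,\qquad s=\ep\sigma .
\]
In this section $O(\ep^j)$ means $\ep^j$ times a function which is smooth in the rescaled variables and in $\ep$, down to $\ep=0$. The angle $\varphi$ is ignorable.

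\paragraph{The constraints.} Write $P=WU$, with $U$ a future unit vector and $W^2=m^2+(P^5)^2+(P^6)^2$. The Tulczyjew condition is equivalent to
\begin{equation}\label{ssc}
n\cdot U=\frac{\sigma P^5}{W},\qquad t\cdot U=-\frac{\sigma P^6}{W},\qquad SU=-\frac{\ep}{W}(P^6n+P^5t).
\end{equation}
It leaves free the parts $\bar n,\bar t,\bar S$ orthogonal to $U$. We describe $\bar S$ by its magnitude $|\bar S|$ and its unit axis $\ell$. We split $\bar n,\bar t$ into components $n_\parallel,t_\parallel$ along $\ell$ and $n_\perp,t_\perp$ in the spin plane of $\bar S$.

Next we fix $q$, $C_1$ and $C_2/\ep^2$ as in the Theorem. Since $\bar S\wedge\bar S=0$ and $\Sigma-\bar S=O(\ep)$, these three quantities are smooth at $\ep=0$. There, $C_2/\ep^2$ is $|\bar S|^2$ times the squared norm of the part of $(\Sigma-\bar S)/\ep$ orthogonal to the spin plane. Using (\ref{ssc}), the three conditions at $\ep=0$ read
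\begin{equation}\label{lev}
\begin{gathered}
|\bar S|=S_0,\qquad rP^5+r'\sigma+\tfrac12r^2\alpha=q,\\
\frac{m^2\sigma^2}{W^2}+n_\parallel^2+t_\parallel^2-\frac{(P^6n_\parallel+P^5t_\parallel)^2}{W^2}=m^2 .
\end{gathered}
\end{equation}
By (\ref{eq}) they are satisfied, for arbitrary $n_\perp,t_\perp$, when $|\bar S|=S_0$ and
\begin{equation}\label{crit}
\rho=\rho(\alpha),\qquad P^6=n_\parallel=t_\parallel=0,\qquad P^5=\Pi(\alpha),\qquad\sigma=W=\cM(\alpha).
\end{equation}
At these points the Jacobian of (\ref{lev}) with respect to $(|\bar S|,P^5,\sigma)$ is a non-zero multiple of $r+r'\Pi/\cM=r\zeta$. Thus, near any compact subset of (\ref{crit}) and for small $\ep$, the states with the prescribed constants are smoothly parametrized by
\[
X=(x,U,\ell),\qquad Y=(\rho,P^6,n_\parallel,t_\parallel,n_\perp,t_\perp).
\]
Put $G=r'P^5+r''\sigma+rr'\alpha$, which vanishes on (\ref{crit}) by (\ref{eq}). If we vary $Y$ at such a point, with $X$ fixed and $\ep=0$, then (\ref{lev}) gives $r\,dP^5+r'd\sigma=0$ and $d\sigma=(\Pi/\cM)dP^5$. Therefore
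\begin{equation}\label{stat}
\partial_YP^5=\partial_Y\sigma=0\qquad\text{on (\ref{crit})}.
\end{equation}

\paragraph{The velocity.} The curvature forms of (\ref{con}) are
\begin{align*}
\cR_{65}&=\ep^{-2}r''\eta\wedge dz-\ep^{-1}r'F+O(1),\\
\cR_{\mu6}&=\tfrac12\ep^{-1}rr'F_{\mu\nu}\,\eta\wedge e^\nu+O(1),\\
\cR_{\mu5}&=\ep^{-1}r'\left(c\,\eta\wedge e_\mu-\tfrac12F_{\mu\nu}\,dz\wedge e^\nu\right)+O(1),\\
\cR_{\mu\nu}&=\left(\ep^{-1}rr'F_{\mu\nu}+O(1)\right)\eta\wedge dz+\tfrac12r^2\nabla_\rho F_{\mu\nu}\,\eta\wedge e^\rho-\tfrac12r^2F_{\mu\nu}F\\
&\quad+\left(\tfrac12R_{\mu\nu\rho\sigma}-\tfrac14r^2F_{\mu\rho}F_{\nu\sigma}\right)e^\rho\wedge e^\sigma-c^2e_\mu\wedge e_\nu+O(\ep).
\end{align*}
The force is the 1-form $\frac12\Sigma^{AB}\cR_{AB}(\hat u,\cdot\,)$. With the abbreviations
\[
B=\frac{r''\sigma}{r}+r'\alpha,\qquad w=r'\Omega,\qquad j=u^5n-u^6t,\qquad H_\mu=S^{\rho\sigma}\nabla_\mu F_{\rho\sigma},
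\]
its components are $\ep\cF_6=Bu^5+O(\ep)$, $\ep\cF_5=-Bu^6+O(\ep)$ and
\begin{align*}
\cF_\mu={}&-\tfrac12R_{\mu\nu\rho\sigma}u^\nu S^{\rho\sigma}+\Big[(r'\sigma+\tfrac12r^2\alpha)Fu-\tfrac14r^2FSFu+c^2Su\\
&\hspace{4cm}+\tfrac14r^2\Omega H-\tfrac12r'Fj+cw\,t\Big]_\mu+O(\ep).
\end{align*}
In (\ref{vel}) the singular components $\cF_5,\cF_6$ are multiplied by $T$, $N$ or $s$, so the system is smooth at $\ep=0$. There $SFS=-\alpha S$, and (\ref{vel}) reads
\begin{gather}
u^5=\lambda P^5,\qquad u^6=\lambda P^6,\qquad\lambda=\frac{m^2}{m^2-\sigma B},\label{u56}\\
(m^2+S\Lambda)u=m^2P-Bj+\tfrac12r'SFj-cw\,St-\tfrac14r^2\Omega\,SH,\label{u}
\end{gather}
where $\Lambda_{\mu\nu}=-\frac12R_{\mu\nu\rho\sigma}S^{\rho\sigma}+(r'\sigma+\frac34r^2\alpha)F_{\mu\nu}+c^2S_{\mu\nu}$. By (\ref{id}), $m^2+S\Lambda$ acts on the spin plane as the number
\[
\Delta=m^2-b^2+\beta-r'\sigma\alpha-\tfrac34r^2\alpha^2,
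\]
and it is invertible if $\Delta\neq0$.

On (\ref{crit}) we have $B=-r'\Pi/r$. Using (\ref{prof}) and $\hat u^AP_A=-m^2$, we find there
\begin{equation}\label{val}
\lambda=\frac{m^2}{m^2+\cM^2(\zeta-1)},\qquad w=\lambda\cM(\zeta-1),\qquad -U\cdot u=\lambda\cM\zeta,\qquad \tfrac12r^2\Omega=\kappa\,(-U\cdot u).
\end{equation}
For $\alpha=\beta=0$ and $v\to0$, we have $\lambda\to1$ and $\Delta\to\frac34\cM_0^2$. So for small $v$, and then small $\delta$, the quantities $\lambda$, $\Delta$ and $-U\cdot u$ are finite and positive, and $w\neq0$, whenever $|\alpha|,|\beta|<\delta$. In particular (\ref{vel}) is non-singular near (\ref{crit}), and $\hat u$ is a smooth function of $(X,Y,\ep)$.

\paragraph{The equations of motion.} The only singular connection form, $\omega^5{}_6$, does not enter the equations for $P^\mu$ and $S^{\mu\nu}$, and $\cF_\mu$ is smooth. Hence the dynamics has the form
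\begin{equation}\label{fs}
\dot X=h(X,Y,\ep),\qquad\ep\dot Y=f(X,Y,\ep),
\end{equation}
with $h$ and $f$ smooth. The function $f$ is read off from $\dot z=u^6$ and from (\ref{N}), (\ref{T}), (\ref{P6}). Up to terms $O(\ep)$,
\begin{equation}\label{fast}
\begin{aligned}
\ep\dot\rho&=\lambda P^6,&\qquad \ep\dot{\bar n}&=w\bar t+cSu-P^6\bar u,\\
\ep\dot P^6&=\Omega G,&\qquad\ep\dot{\bar t}&=-w\bar n-\tfrac12rSFu-P^5\bar u,
\end{aligned}
\end{equation}
where $\bar u$ is the part of $u$ orthogonal to $U$. Components are taken in any frame adapted to $U$ and $\ell$. The rotation of such a frame contributes only $O(\ep)$ to $f$.

\section{Stability and the 4-dimensional limit}

We first find the equilibria of (\ref{fast}) at fixed $X$ and linearize around them. By (\ref{stat}), $P^5$ and $\sigma$ can be held fixed in the linearization. There are three blocks.

\paragraph{Radial block.} The equations for $\rho$ and $P^6$ are stationary on (\ref{crit}), and their linearization is
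\[
\ep\,\delta\dot\rho=\lambda\,\delta P^6,\qquad\ep\,\delta\dot P^6=\Omega G_\rho\,\delta\rho ,
\]
with $G_\rho$ taken at fixed $P^5,\sigma,\alpha$. Differentiating the second identity in (\ref{eq}) with respect to $\alpha$, we get $G_\rho\rho_\alpha=-(k\Pi_\alpha-\kappa r''+rk)$. At $\alpha=0$ we have $r''=-k\Pi/\cM$, so the bracket equals $(k\kappa\cM/\Pi)(2\zeta-1+v^2)$. Since $\rho_\alpha=r_\alpha/k$ and $\lambda=r\Omega/\Pi$, the squared frequency at $\alpha=0$ is
\begin{equation}\label{nr}
\nu_r^2=-\lambda\Omega G_\rho=w^2\,\frac{r\kappa\cM}{\Pi^2r_\alpha}\,(2\zeta-1+v^2)=w^2\left(1+O(v^2)\right),
\end{equation}
by (\ref{z0}) and (\ref{ra}). Where $\nu_r^2>0$, this block preserves the positive form $\nu_r^2\delta\rho^2+\lambda^2(\delta P^6)^2$.

\paragraph{Axial block.} Since $\ell$ is orthogonal to $P$ and to the spin plane, (\ref{u}) gives $m^2u_\parallel=-B(u^5n_\parallel-u^6t_\parallel)$. The equations for $n_\parallel,t_\parallel$ are therefore homogeneous in these two variables, and they are stationary on (\ref{crit}). There $-Bu^5=w\Pi$, and the linearization is
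\[
\ep\,\delta\dot n_\parallel=w\,\delta t_\parallel,\qquad\ep\,\delta\dot t_\parallel=-w\frac{\cM^2}{m^2}\,\delta n_\parallel .
\]
The frequency is $\nu_\parallel=|w|\cM/m$, and the form $\cM^2\delta n_\parallel^2+m^2\delta t_\parallel^2$ is preserved.

\paragraph{Transverse block.} On (\ref{crit}) the remaining equations are affine in $(n_\perp,t_\perp)$. Let $J=S/S_0$, which is a rotation by a right angle in the spin plane, and let $\gamma=\Pi-\frac12r\alpha$. On this plane $SF=-\alpha$. By (\ref{u}), a variation of $(n_\perp,t_\perp)$ changes $u$ by a vector of the spin plane,
\[
\delta u=\frac{w}{\Delta}\left(\gamma\,\delta n_\perp-bJ\,\delta t_\perp\right).
\]
The right-hand sides in (\ref{fast}) change by $w\,\delta t_\perp+bJ\delta u$ and $-w\,\delta n_\perp-\gamma\,\delta u$. Hence the linear part is
\begin{equation}\label{L2}
L_2=w\begin{pmatrix}(b\gamma/\Delta)J&1+b^2/\Delta\\-(1+\gamma^2/\Delta)&(b\gamma/\Delta)J\end{pmatrix}.
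\end{equation}
It preserves the positive form $(\Delta+\gamma^2)|\delta n_\perp|^2+(\Delta+b^2)|\delta t_\perp|^2$. Its eigenvalues are $\pm i\nu_+$ and $\pm i\nu_-$, with
\begin{equation}\label{npm}
\nu_\pm=\frac{|w|}{\Delta}\left[\sqrt{(\Delta+b^2)(\Delta+\gamma^2)}\pm b\gamma\right]>0 .
\end{equation}
So $L_2$ is invertible and there is exactly one stationary value of $(n_\perp,t_\perp)$. Together with (\ref{crit}) it defines a smooth equilibrium $Y_0(X)$, with $f(X,Y_0(X),0)=0$.

\paragraph{Absence of resonances.} The full linearization $L=\partial_Yf(X,Y_0(X),0)$ is block triangular,
\[
L=\begin{pmatrix}L_1&0\\L_{21}&L_2\end{pmatrix},
\]
where $L_1$ is the direct sum of the radial and axial blocks. All the frequencies depend on $X$ only through $\alpha$ and $\beta$. For $\alpha=\beta=0$ and $v\to0$,
\[
\frac{\nu_r}{|w|}\to1,\qquad\frac{\nu_\parallel}{|w|}\to1,\qquad\frac{\nu_\pm}{|w|}\to\frac{2}{\sqrt3}.
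\]
This is where the warp factor is needed, since $c=0$ would give $\nu_\pm=\nu_\parallel$ at $\alpha=\beta=0$.

We now fix $v$, and then $\delta$, so that for $|\alpha|,|\beta|<\delta$ all previous requirements hold, (\ref{reg}) holds, $\nu_r^2>0$, and $L_1$ and $L_2$ have disjoint spectra. The equation $L_2Q-QL_1=L_{21}$ then has a unique solution $Q(X)$, which is smooth. The substitution $(Z_1,Z_2)\mapsto(Z_1,Z_2+QZ_1)$ makes $L$ block diagonal. Adding the three positive forms found above, we conclude that \emph{$L(X)$ is invertible, and antisymmetric for a scalar product depending smoothly on $X$}.

From now on we divide $f$ and $h$ by the positive function $-U\cdot u$, so that the parameter obeys $U\cdot u=-1$. This only multiplies $L$ by a positive factor.

We need the following estimate for normally elliptic slow manifolds. The method is standard (see \cite{BK,KW}), and we include the short proof.

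\begin{lemma}
In (\ref{fs}), let $f(X,Y_0(X),0)=0$, and let $L(X)$ be invertible and antisymmetric for a smooth scalar product. Let $X_0(\tau)$, $0\le\tau\le\tau_1$, solve
\begin{equation}\label{slow}
\dot X_0=h(X_0,Y_0(X_0),0).
\end{equation}
There are a smooth function $Y_\ep(X)=Y_0(X)+O(\ep)$ and constants $C,c_1>0$ such that, for small $\ep$, every solution with $|X(0)-X_0(0)|<\ep$ and $|Y(0)-Y_\ep(X(0))|<c_1\ep$ exists on $[0,\tau_1]$ and satisfies $|X-X_0|+|Y-Y_0(X_0)|\le C\ep$.
\end{lemma}

\begin{proof}
Put $Y_\ep=Y_0+\ep Y_1+\ep^2Y_2$ and require
\[
f(X,Y_\ep,\ep)-\ep\,\partial_XY_\ep\,h(X,Y_\ep,\ep)=O(\ep^3).
\]
At order $\ep^i$, $i=1,2$, this prescribes $LY_i$ in terms of lower orders, so $Y_1$ and $Y_2$ exist. The deviation $Z=Y-Y_\ep(X)$ then obeys
\[
\ep\dot Z=L(X)Z+O\left(|Z|^2+\ep|Z|+\ep^3\right).
\]
Let $\|\cdot\|$ be the norm for which $L$ is antisymmetric. As long as $\|Z\|\le\ep$ and $X$ stays in a fixed compact neighbourhood of the curve $X_0$, we have $d\|Z\|/d\tau\le C'(\|Z\|+\ep^2)$. Hence $\|Z\|\le(\|Z(0)\|+\ep^2)e^{C'\tau_1}$, which is less than $\ep/2$ for small $c_1$ and $\ep$. On the same interval $\dot X=h(X,Y_0(X),0)+O(\ep)$, and Gronwall's inequality gives $X-X_0=O(\ep)$. Thus neither of the two provisional bounds can be reached before $\tau_1$.
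\end{proof}

\begin{proof}[Proof of the Theorem]
Consider a solution $X_0$ of (\ref{slow}) on a compact interval, with $|\alpha|,|\beta|<\delta$. The Lemma provides exact solutions of (\ref{pap}) within $O(\ep)$ of $(X_0,Y_0(X_0))$, for an open set of initial data. On them $n,t,\sigma$ are bounded, which gives (ii). The quantities $u,p,S,M^{\mu\nu}$ are smooth functions of $(X,Y,\ep)$, so they are within $O(\ep)$ of their values at $(X_0,Y_0(X_0),0)$. By (\ref{def}), (\ref{ssc}), (\ref{crit}) and the last relation in (\ref{val}), those values satisfy
\[
p=\cM(\alpha)U,\qquad SU=0,\qquad M^{\mu\nu}=\tfrac12r^2\Omega\,S^{\mu\nu}=\kappa(\alpha)S^{\mu\nu},
\]
which is (\ref{sou}). The exact solutions obey (\ref{ds}) for every $\ep$. We write (\ref{ds}) in integral form and let $\ep\to0$. By uniform convergence the limit obeys (\ref{ds}) too. Hence every solution of (\ref{slow}) is a solution of the Souriau model.

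Now take the solution given in the Theorem, and let $X_0$ be the maximal solution of (\ref{slow}) with the same initial values of $(x,U,\ell)$. By (\ref{reg}) and uniqueness, the two coincide as long as both exist. The given solution stays in a compact subset of the region $|\alpha|,|\beta|<\delta$, so $X_0$ exists on the whole of $[0,\tau_1]$. The estimates above, applied to this $X_0$, give (i) and (ii).
\end{proof}

\section{Gyromagnetic ratio and curvature of the extra-space}

The construction gives the anomalous moment a geometrical meaning. The Gauss curvature of the torus is $K=-r''/(\ep^2r)$. On the circle occupied by the particle at $\alpha=0$, equations (\ref{prof}) and (\ref{eq}) give $\ep^2K=\zeta-1$. Then (\ref{z0}) becomes
\begin{equation}\label{gK}
\frac1g=\left(1+\ep^2K\right)\left(1+\frac{\ep^2K}{v^2}\right),
\end{equation}
where $\ep$ is the ratio of the internal spin to $m$, and $v=P^5/\cM_0$. Setting $K=0$ gives back the 5-dimensional value $g=1$, positive curvature gives $g<1$, and the Dirac value is reached for $\ep^2K=-v^2/2+O(v^4)$. For the mass function $\cM^2=\cM_0^2-gq\alpha$, which is the one associated with the Dirac-Pauli equation \cite{Du}, the profile (\ref{prof}) is determined by
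\[
r=\frac{gq\,\zeta}{\Pi},\qquad
\zeta=\frac{m^2+\sqrt{m^4+2(\cM^2+\cM_0^2)\Pi^2/g}}{\cM^2+\cM_0^2}.
\]
The speed along the circle, measured in the frame $U$, is $\Pi/(\cM\zeta)$ by (\ref{val}). It is close to $v$ for small $\delta$, so no superluminal internal motion is involved.

The 5-dimensional bound $|q|/\cM_0<2\sqrt{G_N}$, with $G_N$ the Newton constant, is violated by charged elementary particles \cite{CMM}. It is absent here. The Einstein-Hilbert action of (\ref{met}), integrated over the torus, is proportional to the integral of
\[
R-\tfrac14\varrho^2F_{\mu\nu}F^{\mu\nu}+\text{const},\qquad \varrho^2=\frac{\int r^3d\rho}{\int a^2r\,d\rho},
\]
and the constant can be cancelled by a 6-dimensional cosmological term. The Einstein-Maxwell normalization $\varrho^2=4G_N$ fixes only an average of $r^2$, as Baptista observed for geodesics \cite{Ba1}. The motion involves $r$ only on $I$. By inserting outside $I$ a long cylinder of suitable radius, we can meet this normalization for any $q/\cM_0$.

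Let us finally state the limits of the result. As in \cite{CM}, the pole-dipole equations are taken as the law of motion on a prescribed background, and we do not claim that (\ref{met}) solves the 6-dimensional vacuum equations. The torus is designed for the particle, so (\ref{gK}) relates $g$ to the geometry without predicting its value. The constant $C$ depends on the solution and on $\tau_1$. The cases excluded by (\ref{hyp}) are not treated: for $\kappa(0)=0$ the radius in (\ref{prof}) vanishes, while for $g=1$ one has $w=0$ at $\alpha=0$, and the rotation which suppresses the electric dipole is lost.

\end{document}
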